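\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\UH}{\mathbb U}
\newcommand{\clS}{\mathcal S}
\newcommand{\clF}{\mathcal F}
\newcommand{\Area}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\let\le=\leqslant
\let\ge=\geqslant

\title[The exact maximum of the third coefficient]{Univalent functions with
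quasiconformal extensions: the exact maximum of the third coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\clS_k$ be the class of univalent functions $f(z)=z+a_2z^2+a_3z^3+\ldots$ in
the unit disk that extend to $k$-quasiconformal automorphisms of~$\C$. For every
$k\in(0,1)$ we determine $\max_{\clS_k}|a_3|$ and all extremal functions. The
maximum is the value of an explicit function at the unique root of an explicit
equation, and it equals $k+(4+o(1))ke^{-1/k}$ as $k\to0$. Gumenyuk and Hotta
[Proc. Amer. Math. Soc. \textbf{148} (2020) 3927--3942] solved this problem in
Becker's subclass of~$\clS_k$. Our proof also gives the sharp bound for
$|a_3-\alpha a_2^2|$ with real~$\alpha$. Finally, we show that the
inequality $|a_n|\le 2k/(n-1)$, which they disproved for $n=3$, fails
in~$\clS_k$ for every $n\ge4$ and every $k\in(0,1)$.
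\end{abstract}

\maketitle

\section{Introduction}
Extremal problems for conformal mappings of $\D:=\{z:|z|<1\}$ with quasiconformal
extensions have been studied since the work of K\"uhnau~\cite{Ku} and
Lehto~\cite{Le}. Let $k\in(0,1)$. We call a quasiconformal mapping $F$
\emph{$k$-q.c.} if its Beltrami coefficient satisfies $|\mu_F|\le k$ a.e. As
usual, $\clS$ is the class of univalent holomorphic functions
\[
f(z)=z+a_2z^2+a_3z^3+\ldots,\qquad z\in\D,
\]
and $\clS_k$ consists of those $f\in\clS$ that extend to $k$-q.c. automorphisms
of~$\C$. Thus the extension fixes~$\infty$.

The following sharp estimates in $\clS_k$ are classical \cite{Ku,Le}:
\begin{equation}\label{classical}
|a_2|\le 2k,\qquad |a_3-a_2^2|\le k.
\end{equation}
The problem of maximizing $|a_3|$ was taken up in 1977 by K\"uhnau and
Niske~\cite{KN}, who asked whether $|a_3|\le k$ for small~$k$.
Krushkal~\cite{Kr1} stated that $|a_n|\le 2k/(n-1)$ whenever $k\le1/(n^2+1)$.
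Gumenyuk and Hotta~\cite{GH} found the maximum of $|a_3|$ in the subclass
$\clS_k^B\subset\clS_k$ produced by Becker's construction, and it exceeds~$k$ for
every~$k$. They also proved that the maximum in $\clS_k$ is larger still, and
left its value open; see Theorem~\ref{GH}.

In Sect.\,\ref{S_a3} we find $\max_{\clS_k}|a_3|$ for all $k\in(0,1)$, see
Theorem~\ref{main}. More generally, Theorem~\ref{FS} solves the
Fekete\,--\,Szeg\H{o} problem in $\clS_k$ for real values of the parameter. The
extremal mappings are constructed in Sect.\,\ref{S_constr}, and the inequality
behind their extremality is proved in Sect.\,\ref{S_area}. In
Sect.\,\ref{S_higher} we show that Krushkal's estimate fails for all $n\ge4$ as
well. We do not find the exact maximum of $|a_n|$ for $n\ge4$.

Several ingredients are old. The quadratic differentials we use, and the reduction
to one real parameter, follow Jenkins' treatment of $a_3$ in~$\clS$~\cite{Je}.
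Section~\ref{S_area} applies the length\,--\,area method of Gr\"otzsch and
Teichm\"uller. The description of extremal mappings by quadratic differentials
and by potentials in a piecewise homogeneous medium goes back to
K\"uhnau~\cite{Ku}; see also Schiffer and Schober~\cite{SS}. According
to~\cite{Kr2}, elliptic integrals already occur in~\cite{KN}, a paper we know
only through the accounts in \cite{GH,Kr2}. Our task is to solve the potential
problem explicitly, including its free boundary, and to prove that the remaining
parameter is uniquely determined.

\section{Becker's class and other preliminaries}
\begin{result}[Becker \cite{Be}]\label{Becker}
Let $p(z,t)$ be holomorphic in $z\in\D$ and measurable in $t\ge0$, with $p(0,t)=1$
and $|p-1|\le k|p+1|$. Let $w(z,t)$ solve $\partial w/\partial t=-w\,p(w,t)$,
$w(z,0)=z$. Then $f:=\lim_{t\to+\infty}e^tw(\cdot,t)$ belongs to~$\clS_k$.
\end{result}
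The functions obtained in this way form the class $\clS_k^B$. For example,
$p=(1-\kappa z^2)/(1+\kappa z^2)$ with $\kappa=\pm k$ gives $z/(1-\kappa z^2)$.
The best previous bounds for the third coefficient known to us are as follows.

\begin{result}[Gumenyuk and Hotta \cite{GH}]\label{GH}
For every $k\in(0,1)$,
\begin{align*}
k+k(1+k)e^{1-1/k}=\max_{\clS_k^B}|a_3|&<\max_{\clS_k}|a_3|\\
&\le\min_{0<\alpha<1}\big[(1+2e^{-2\alpha/(1-\alpha)})k+4\alpha k^2\big].
\end{align*}
\end{result}

Let $\clF_k$ be the set of $k$-q.c. automorphisms $F$ of $\C$ with
$F|_\D\in\clS$. We use the following standard facts, see~\cite{LV}. Every
measurable $\mu$ with $|\mu|\le k$ that vanishes in $\D$ is the Beltrami
coefficient of a unique $F\in\clF_k$, and every locally Lipschitz solution of the
same Beltrami equation is a holomorphic function of~$F$. The set $\clF_k$ is
compact for uniform convergence in the spherical metric. If $k$-q.c. mappings
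converge locally uniformly to a homeomorphism and their Beltrami coefficients
converge a.e., then the limit of the coefficients is the coefficient of the limit.

\section{Estimate of the third coefficient}\label{S_a3}
Our formulas involve two parameters, $\kappa\in(-1,1)$ and $\rho>0$. For
$\rho\ne1$, let $\mathbf K$ and $\mathbf K'$ be the complete elliptic integrals of
the first kind with moduli $m:=\min\{\rho,1/\rho\}$ and $\sqrt{1-m^2}$. Put
\[
\ell:=\frac{\pi\mathbf K'}{\mathbf K},\qquad
\lambda:=\frac{m\mathbf K^2}{\pi^2},\qquad
I:=\begin{cases}\Z,&\rho>1,\\ \Z+\frac12,&\rho<1,\end{cases}
\]
\[
\sigma_j(\kappa,\rho):=\kappa\sum_{n\in I}\frac{n^j\tanh n\ell}{\cosh n\ell+\kappa},
\qquad j=-1,1,3.
\]
Here and below a term with $n=0$ means its limit as $n\to0$. Define the following
functions of $(\kappa,\rho)$:
\begin{equation}\label{ABC}
A:=\frac1{8\rho^2}+\frac{\sigma_3}{4\lambda^2},\qquad
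B:=-\frac1{2\rho}+\frac{\sigma_1}{2\lambda},\qquad
C:=-\log4\rho+\sigma_{-1}.
\end{equation}
As $\rho\to1$, we have $\ell\to0$ and $\lambda\ell^2\to\pi^2/4$, while
$\ell^{j+1}\sigma_j$ is a Riemann sum converging to
$\kappa\int_\R x^j\tanh x\,(\cosh x+\kappa)^{-1}dx$. Hence $A,B,C$ extend
continuously to $\rho=1$. Finally, let
\begin{equation}\label{cPsiM}
c(\kappa,\rho):=-B(-\kappa,\rho),\qquad
\Psi:=\frac Bc+C-\log\frac c2,\qquad
M:=A+cB+\frac{c^2}2.
\end{equation}
Proposition~\ref{exist} below shows that $c>0$ and provides a function
$f_{\kappa,\rho}\in\clS_{|\kappa|}$.

\begin{theorem}\label{main}
Let $k\in(0,1)$. The equation $\Psi(k,\rho)=0$ has exactly one root $\rho>0$, and
for this root
\[
\max_{\clS_k}|a_3|=M(k,\rho).
\]
The extremal functions are precisely the rotations
$e^{-i\theta}f_{k,\rho}(e^{i\theta}z)$ of~$f_{k,\rho}$.
\end{theorem}

This is the case $\alpha=0$ of the next theorem. The value $\alpha=1$, which is
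excluded there, is covered by~\eqref{classical}.

\begin{theorem}\label{FS}
Let $k\in(0,1)$, $\alpha\in\R\setminus\{1\}$ and $\kappa:=k\sgn(1-\alpha)$. The
equation $\Psi(\kappa,\rho)=\alpha/(1-\alpha)$ has exactly one root $\rho>0$, and
for this root
\[
\max_{\clS_k}|a_3-\alpha a_2^2|=|M(\kappa,\rho)|.
\]
The extremal functions are precisely the rotations of $f_{\kappa,\rho}$.
\end{theorem}

\begin{corollary}\label{asympt}
As $k\to0$,
\[
\max_{\clS_k}|a_3|=k+4k(1+k)^{-1/k}e^{1-1/k}+O\big(ke^{-2/k}\big).
\]
\end{corollary}

\begin{remark}
The maximum therefore exceeds $k$ by about $4ke^{-1/k}$. In Theorem~\ref{GH}, the
lower bound exceeds $k$ by about $e\cdot ke^{-1/k}$ and the upper bound by
about~$4k^2$. The case $\alpha=2$ of Theorem~\ref{FS} gives the sharp bound for the
third coefficient of~$f^{-1}$.
\end{remark}

The proofs rest on three propositions, which are established in
Sect.\,\ref{S_constr} and~\ref{S_area}. In all of them $0<|\kappa|<1$. For $c>0$
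put
\[
\psi_c(w):=\frac{1+2cw}{w^4},\qquad J_c(f):=a_3-a_2^2+2ca_2.
\]
We say that $F\in\clF_{|\kappa|}$ is \emph{of type $(\kappa,c)$} if
$\mu_{F^{-1}}=\kappa|\psi_c|/\psi_c$ a.e. outside $F(\overline\D)$.

\begin{proposition}\label{exist}
For every $\rho>0$ the number $c=c(\kappa,\rho)$ is positive, and there is a
mapping $F$ of type $(\kappa,c)$ with $F(-\rho)=-1/(2c)$ whose restriction
$f_{\kappa,\rho}:=F|_\D$ satisfies
\begin{equation}\label{coeffs}
a_2=c\,(1+\Psi),\qquad a_3-a_2^2+ca_2=M.
\end{equation}
\end{proposition}

\begin{proposition}\label{monot}
The function $c(\kappa,\cdot)$ is a decreasing homeomorphism of $(0,+\infty)$ onto
itself. The function $\Psi(\kappa,\cdot)$ is an increasing homeomorphism of
$(0,+\infty)$ onto $(-1,+\infty)$ if $\kappa>0$, and a decreasing homeomorphism
onto $(-\infty,-1)$ if $\kappa<0$.
\end{proposition}

\begin{proposition}\label{ineq}
Let $F_*$ be of type $(\kappa,c)$ and $f_*:=F_*|_\D$. Then
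\[
\sgn\kappa\cdot\Re\big(J_c(f)-J_c(f_*)\big)\le0
\qquad\text{for all }f\in\clS_{|\kappa|}.
\]
If equality holds and $a_2(f)=a_2(f_*)$, then $f=f_*$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem~\ref{FS}}]
The number $\alpha/(1-\alpha)$ is greater than $-1$ if $\alpha<1$ and less than
$-1$ if $\alpha>1$. So the root exists and is unique by Proposition~\ref{monot}.

Put $\varepsilon:=\sgn(1-\alpha)$ and
$\Lambda(f):=\varepsilon\Re(a_3-\alpha a_2^2)$. Since $\clS_k$ is compact and
invariant under rotations, it suffices to find the functions that
maximize~$\Lambda$. For every real $c$ we have
\begin{equation}\label{square}
\Lambda(f)=\varepsilon\Re J_c(f)
+|1-\alpha|\Re\Big(a_2-\frac c{1-\alpha}\Big)^2-\frac{c^2}{|1-\alpha|}.
\end{equation}

We first check that $\max\Lambda>k$. Let $c=c(\kappa,\rho)$ and
$\Psi=\Psi(\kappa,\rho)$. Proposition~\ref{ineq}, applied to $z/(1-\kappa z^2)$,
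gives $\varepsilon J_c(f_{\kappa,\rho})\ge k$. By \eqref{coeffs}
and~\eqref{square},
\[
\Lambda(f_{\kappa,\rho})\ge k+c^2\big(|1-\alpha|(1+\Psi)^2-2\varepsilon(1+\Psi)\big).
\]
This exceeds $k$ for large $\rho$, because $|\Psi|\to\infty$.

Now let $f$ maximize $\Lambda$, and put $c:=(1-\alpha)\Re a_2(f)$. Replacing $f$
by $-f(-z)$ if necessary, we may assume $c\ge0$. The number $a_2(f)-c/(1-\alpha)$
is purely imaginary. If $c=0$, then \eqref{square} and \eqref{classical} give
$\Lambda(f)\le k$, which is impossible. Hence $c=c(\kappa,\rho)$ for
some~$\rho$. Write $f_*:=f_{\kappa,\rho}$. Since $a_2(f_*)$ is real,
\eqref{square} yields
\begin{multline*}
0\le\Lambda(f)-\Lambda(f_*)=\varepsilon\Re\big(J_c(f)-J_c(f_*)\big)\\
-|1-\alpha|\big(\Im a_2(f)\big)^2-|1-\alpha|\Big(a_2(f_*)-\frac c{1-\alpha}\Big)^2.
\end{multline*}
By Proposition~\ref{ineq}, none of the three terms on the right is positive, so
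all three vanish. Thus $a_2(f)=a_2(f_*)=c/(1-\alpha)$, and the same proposition
gives $f=f_*$. By~\eqref{coeffs}, $\Psi(\kappa,\rho)=\alpha/(1-\alpha)$ and
$a_3-\alpha a_2^2=a_3-a_2^2+ca_2=M(\kappa,\rho)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{asympt}}]
Let $\rho\to+\infty$, so that the nome $q:=e^{-\ell}$ tends to~$0$. The classical
formulas $m=\vartheta_2^2/\vartheta_3^2$ and $\mathbf K=\pi\vartheta_3^2/2$ give
\[
1/\rho=4\sqrt q\,\big(1+O(q)\big),\qquad \lambda=\sqrt q\,\big(1+4q+O(q^2)\big).
\]
Locally uniformly in $\kappa\in(-1,1)$, we have
\begin{gather*}
\sigma_{-1}=\frac{\kappa\ell}{1+\kappa}+O(\kappa q),\qquad
\sigma_1=4\kappa q\big(1+O(q)\big),\\
\sigma_3=4\kappa q\big(1+(8-2\kappa)q+O(q^2)\big).
\end{gather*}
Hence $x:=2\rho c=1+\kappa+O(\kappa q)$ and $y:=-2\rho B=1-\kappa+O(\kappa q)$.
It follows that
\begin{align}
\Psi&=\sigma_{-1}-\frac yx-\log x
=\frac{\kappa\ell-1+\kappa}{1+\kappa}-\log(1+\kappa)+O(\kappa q),\label{Psi-as}\\
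M&=\frac{\sigma_3}{4\lambda^2}+\frac{1-2xy+x^2}{8\rho^2}
=\kappa+4\kappa(1+\kappa)q+O(\kappa q^2).\label{M-as}
\end{align}
For $\kappa=k$, formula \eqref{Psi-as} reads
\[
\Psi=\frac k{1+k}\big(\ell-\ell_k+O(q)\big),\qquad
\ell_k:=\frac1k-1+\Big(1+\frac1k\Big)\log(1+k).
\]
For small $k$, the function $\Psi$ changes sign between $\ell=\ell_k-1$ and
$\ell=\ell_k+1$. Its only root therefore satisfies $\ell=\ell_k+O(e^{-1/k})$.
Substituting this into \eqref{M-as} completes the proof.
\end{proof}

\section{Extremal quasiconformal extensions}\label{S_constr}
Let $\UH$ be the upper half-plane. For $r>0$ and $b\in\R$, we say that $H=u+iv$
satisfies $\mathrm{BC}(r,b)$ if it is continuous on
$(\overline\UH\cup\{\infty\})\setminus\{0\}$ and
\[
v=0\text{ on }(0,+\infty),\qquad u=0\text{ on }(-\infty,-r],\qquad
v=\pi b\text{ on }[-r,0).
\]
In particular, $H(\infty)=0$. With $s:=\sqrt{1+z/r}$ and principal branches, put
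\begin{equation}\label{model}
\begin{aligned}
g_r(z)&:=\log\frac{s-1}{s+1}=\log z-\log4r-\frac z{2r}+O(z^2),\\
d_r(z)&:=-\frac sz=-\frac1z-\frac1{2r}+\frac z{8r^2}+O(z^2).
\end{aligned}
\end{equation}
For real $a,b$, the function $ad_r+bg_r$ satisfies $\mathrm{BC}(r,b)$. Moreover:
\begin{itemize}
\item[(U)] \emph{$ad_r+bg_r$ is the only function $H$ holomorphic in $\UH$ that
satisfies $\mathrm{BC}(r,b)$ and for which $H+a/z-b\log z$ is holomorphic at $0$.}
\end{itemize}
Indeed, the square of the difference of two such functions is continuous on
$\overline\UH\cup\{\infty\}$, real on the boundary and zero at~$\infty$, so it
vanishes.

For $c>0$ and $r=1/(2c)$ we write $W_c:=d_r+cg_r$. Then
$W_c'(w)=\sqrt{1+2cw}/w^2$, so $(W_c')^2=\psi_c$, and
\begin{equation}\label{W-exp}
W_c(w)=-\frac1w+c\log w+c\log\frac c2-c-\frac{c^2}2\,w+O(w^2).
\end{equation}

We now construct analogues of $g_\rho$ and $d_\rho$ that are holomorphic only
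in~$\D$. Let $\kappa\in(-1,1)$, $K:=(1+\kappa)/(1-\kappa)$ and $\rho\ne1$. The
Schwarz\,--\,Christoffel integral
\[
t=t(z):=\frac1{2\sqrt\lambda}\int_0^z
\frac{d\zeta}{\sqrt{\zeta(1+\rho\zeta)(1+\zeta/\rho)}}
\]
maps $\UH$ onto the rectangle $0<\Re t<\ell$, $0<\Im t<\pi$. It sends
$0,\infty,-1/m,-m$ to $0,\ell,\ell+i\pi,i\pi$, respectively. Near the origin,
$t^2=z/\lambda+O(z^2)$ is holomorphic in~$z$. Since
$t(1/\bar z)=\ell-\overline{t(z)}$, the unit semicircle goes to the line
$\Re t=\ell/2$. The series
\[
S(t):=\sum_{n\in I}\frac{\sinh nt}{n(\cosh n\ell+\kappa)}
\]
converges for $|\Re t|<\ell$. For $X=S$ and for $X=S''/(2\lambda)$, consider the
function
\begin{equation}\label{GD}
z\mapsto\begin{cases}
-X(\ell-t)+\kappa X(t),&|z|\le1,\\
-X(\ell-t)+\kappa\,\overline{X(\ell-t)},&|z|\ge1.
\end{cases}
\end{equation}
The two formulas agree on $|z|=1$, where $\ell-t=\bar t$. Denote the result by $G$
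for the first choice of $X$ and by $D$ for the second.

With $H=u+iv=aD+bG$, $a,b\in\R$, we associate the function $h$ equal to $u+iv$ for
$|z|<1$ and to $Ku+iv$ for $|z|>1$. For $|z|>1$ we have
$h=-(1+\kappa)X(\ell-t)$ with $X=aS''/(2\lambda)+bS$. Hence $h$ is holomorphic in
$\UH\setminus\partial\D$ and extends analytically across the closed unit
semicircle from either side.

\begin{lemma}\label{L1}
The function $aD+bG$ satisfies $\mathrm{BC}(\rho,b)$. The functions $G-\log z$ and
$D+1/z$ are holomorphic at~$0$, with real Taylor coefficients, and
\begin{equation}\label{GD-exp}
G=\log z+C+Bz+O(z^2),\qquad D=-\frac1z+B+Az+O(z^2).
\end{equation}
\end{lemma}
\begin{proof}
Both $G$ and $D$ are real on the lower side of the rectangle and purely imaginary
on the right side. On the upper side they are purely imaginary if $I=\Z+\frac12$.
If $I=\Z$, then all terms with $n\ne0$ are real there, and the term with $n=0$
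gives $\Im G=\pi$ and $\Im D=0$.

For $|z|\le1$ we have $G=\Gamma_\kappa(t)$ and $D=\Gamma_\kappa''(t)/(2\lambda)$,
where
\[
\Gamma_\kappa(t):=\sum_{n\in I}\frac1n
\Big(\sinh nt-\frac{\sinh n\ell\,\cosh nt}{\cosh n\ell+\kappa}\Big).
\]
Subtracting the series for $\kappa=0$, and then summing $\sum_{n>0}e^{-nt}/n$, we get
\begin{align}
\Gamma_\kappa(t)-\Gamma_0(t)&=\kappa\sum_{n\in I}
\frac{\tanh n\ell\,\cosh nt}{n(\cosh n\ell+\kappa)}
=\sigma_{-1}+\frac{\sigma_1}2t^2+\frac{\sigma_3}{24}t^4+\ldots,\label{diff}\\
\Gamma_0(t)&=L(t)+2\sum_{n\in I,\ n>0}\frac{1-\tanh n\ell}n\cosh nt.\notag
\end{align}
Here $L(t)=2\log(2\sinh\frac t2)-\ell$ if $\rho>1$, and $L(t)=2\log\tanh\frac t4$
if $\rho<1$. Thus $\Gamma_\kappa-L$ is even, holomorphic for $|\Re t|<\ell$ and
real on both axes. So $G$ and $D$ extend to the left side of the rectangle minus
$t=0$, with $\Im G=\pi$ and $\Im D=0$ there. This proves $\mathrm{BC}(\rho,b)$. It
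also shows that $G-\log z$ and $D+1/z$ are holomorphic functions of $t^2$, hence
of~$z$, with real coefficients.

For $\kappa=0$, the functions $G$ and $D$ are holomorphic in $\UH$, so $G=g_\rho$
and $D=d_\rho$ by~(U). Now \eqref{GD-exp} follows from \eqref{model},
\eqref{diff} and $t^2=z/\lambda+O(z^2)$.
\end{proof}

By Lemma~\ref{L1} and the reflection principle, $\sqrt z\,h(z)$ is holomorphic
at~$\infty$ and $(h(z)-i\pi b)/\sqrt{z+\rho}$ is holomorphic at~$-\rho$. Denote
the value of the latter function at $-\rho$ by~$\beta(H)$. The next lemma explains
the change of sign of $\kappa$ in~\eqref{cPsiM}.

\begin{lemma}\label{L2}
If $c=c(\kappa,\rho)$, then $\beta(D+cG)=0$.
\end{lemma}
\begin{proof}
Let $H=u+iv=D+bG$, $b\in\R$. Let $G_*=u_*+iv_*$ be the function $G$ constructed
for $-\kappa$ and the same~$\rho$. Denote the associated functions by $h$
and~$h_*$, and put $P(z):=z^2h'(z)h_*'(z)$. On the real axis, $h'$ and $h_*'$ are
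both real or both purely imaginary. So $P$ extends by reflection to meromorphic
functions inside and outside the unit circle, with poles only at $0$ and~$-\rho$.
We have $P(\infty)=0$ and
\[
P(z)=\frac1z+b+B(-\kappa,\rho)+O(z),\qquad
\Res_{z=-\rho}\frac{P(z)}z=-\frac\rho4\,\beta(H)\beta(G_*).
\]
At $z=e^{i\theta}$, $0\le\theta\le\pi$, the inner value of $zh'$ is
$\partial_\theta v-i\partial_\theta u$ and the outer value is
$\partial_\theta v-iK\partial_\theta u$. For $h_*$ the same holds with $1/K$ in
place of~$K$. Therefore
$\Re P=\partial_\theta v\,\partial_\theta v_*-\partial_\theta u\,\partial_\theta u_*$
on both sides. By symmetry, the inner and outer mean values of $P$ over the circle
are real, and so they are equal. Whether $\rho<1$ or $\rho>1$, the residue theorem
gives
\[
b-c=b+B(-\kappa,\rho)=\frac\rho4\,\beta(D+bG)\,\beta(G_*).
\]
Taking $b\ne c$ shows that $\beta(G_*)\ne0$. Taking $b=c$ proves the lemma.
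\end{proof}

\begin{lemma}\label{L3}
Let $\kappa\ne0$ and $c=c(\kappa,\rho)$. Then $c>0$, and there are mappings
$F,\widehat F\in\clF_{|\kappa|}$ commuting with complex conjugation such that
\begin{equation}\label{factor}
D+cG=W_c\circ F\quad\text{and}\quad G=g_{\hat r}\circ\widehat F\quad\text{in }\UH,
\end{equation}
where $F(-\rho)=-1/(2c)$ and $\widehat F(-\rho)=-\hat r$.
\end{lemma}
\begin{proof}
Let $H=aD+bG$ with $(a,b)=(1,c)$ or $(0,1)$. The function $h$ is not constant for
$|z|>1$. Otherwise $H$ would vanish on the semicircle and hence in the half-disk.
For $|z|>1$ we have $H=(h-\kappa\bar h)/(1+\kappa)$. So $H$ is a locally Lipschitz
solution in $\UH$ of the Beltrami equation with $\mu=0$ for $|z|<1$ and
$\mu=-\kappa\overline{h'}/h'$ for $|z|>1$.

Extend $\mu$ by $\mu(\bar z)=\overline{\mu(z)}$, and let $\Phi\in\clF_{|\kappa|}$
have this coefficient. By uniqueness, $\Phi$ commutes with conjugation, so it
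preserves $\UH$ and increases on~$\R$. Put $r:=-\Phi(-\rho)>0$. The function
$H\circ\Phi^{-1}$ is holomorphic in $\UH$ and satisfies $\mathrm{BC}(r,b)$. Since
$\Phi(z)=z+O(z^2)$, it equals $ad_r+bg_r$ by~(U). This proves the assertion
about~$G$.

For $H=D+cG$ it remains to show that $2c=1/r$. Take a small arc in $\UH$ that goes
around $-\rho$ from a real point on its right to a real point on its left. By
Lemma~\ref{L2}, the argument of $h-i\pi c$ increases along this arc by at least
$3\pi/2$. The same holds for $H-i\pi c$, because the map $u+iv\mapsto Ku+iv$
preserves each quadrant. On the other hand, near $-r$,
\[
d_r+cg_r-i\pi c=(1/r-2c)s+O(s^3).
\]
If $2c\ne1/r$, the increment along the image of the arc under $\Phi$ would
be~$\pi/2$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{exist}}]
Let $\rho\ne1$ and take $F$ from Lemma~\ref{L3}. For $z\in\UH$, $|z|>1$, we have
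$(W_c+\kappa\overline{W_c})\circ F=(1-\kappa)h$, which is holomorphic and
non-constant. Hence
$\mu_{F^{-1}}=\kappa\overline{W_c'}/W_c'=\kappa|\psi_c|/\psi_c$ a.e. in
$\UH\setminus F(\overline\D)$. By symmetry, $F$ is of type $(\kappa,c)$.

For any $f\in\clS$, expansion \eqref{W-exp} gives
\begin{equation}\label{Wf}
W_c(f(z))=-\frac1z+c\log z+\Big(a_2+c\log\frac c2-c\Big)
+\Big(a_3-a_2^2+ca_2-\frac{c^2}2\Big)z+O(z^2).
\end{equation}
For $f=F|_\D$, the two brackets equal $B+cC$ and $A+cB$ by \eqref{GD-exp}
and~\eqref{factor}. This is~\eqref{coeffs}.

For $\rho=1$, let $F$ be the limit of a convergent sequence of these mappings with
$\rho\to1$. The relation $F(-\rho)=-1/(2c)$ passes to the limit, so
$c(\kappa,1)>0$, and \eqref{coeffs} passes to the limit too. The Beltrami
coefficients of the inverse mappings converge a.e., because $F(\partial\D)$ has
zero area. Hence $F$ is of type $(\kappa,c(\kappa,1))$.
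\end{proof}

In the rest of this section $\kappa\ne0$ is fixed and omitted from the notation.

\begin{lemma}\label{L4}
Let $\rho_1,\rho_2\in(0,+\infty)\setminus\{1\}$ be distinct, and let
$c_1:=c(\rho_1)$. Then
\[
B(\rho_1)+c_1C(\rho_1)>B(\rho_2)+c_1C(\rho_2).
\]
\end{lemma}
\begin{proof}
Let $H_1=u+iv$ be the function $D+c_1G$ for $\rho_1$, and let $G_2=\xi+i\eta$ be
the function $G$ for~$\rho_2$. Consider the form $\omega:=u\,d\eta-\xi\,dv$. On
either side of the unit semicircle, $d\omega$ is a constant multiple of
$\Im(dh_1\wedge dh_2)=0$, where $h_1,h_2$ are the associated holomorphic
functions. The restrictions of $\omega$ to the semicircle from the two sides
agree. Further, $\omega$ vanishes along $(0,+\infty)$. Its coefficients are
$O(|z+\rho_j|^{-1/2})$ near $-\rho_j$ and $O(|z|^{-2})$ near~$\infty$. By Stokes'
formula, for small $\epsilon>0$,
\[
\int_{-\infty}^{-\epsilon}\omega=\int_{\gamma}\omega,\qquad
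\gamma:=\{\epsilon e^{i\theta}:0\le\theta\le\pi\}.
\]

By \eqref{factor}, on the negative axis we have $u\ge0$ and $\xi\le0$, and $v$ and
$\eta$ are non-decreasing. If $\rho_1>\rho_2$, then on $(-\rho_1,-\rho_2)$ we have
$u>0$ and $\eta$ increases strictly. If $\rho_1<\rho_2$, then on
$(-\rho_2,-\rho_1)$ we have $\xi<0$ and $v$ increases strictly. So the left-hand
side is positive.

Near the origin, $E:=H_1-c_1G_2$ is meromorphic with real coefficients, and
$\omega=\Re E\,d\eta-\xi\,d\Im E$. Integrating by parts and using \eqref{GD-exp},
we obtain
\[
\int_\gamma\omega=\Im\int_\gamma E\,dG_2=\pi\Res_{z=0}EG_2'
=\pi\big(B(\rho_1)+c_1C(\rho_1)-c_1C(\rho_2)-B(\rho_2)\big).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{monot}}]
The relation $F(-\rho)=-1/(2c)$ and the compactness of $\clF_{|\kappa|}$ show that
$c\to+\infty$ as $\rho\to0$ and $c\to0$ as $\rho\to+\infty$. Applying
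Lemma~\ref{L4} with $\rho_1$ and $\rho_2$ in both orders, we see that $c$ is
injective on $(0,1)$ and on $(1,+\infty)$. Being continuous and positive, it is
strictly decreasing on $(0,+\infty)$.

The functions $B$ and $C$ are real-analytic for $\rho\ne1$. By Lemma~\ref{L4},
$B+c_1C$ has a maximum at $\rho_1$. Hence $B'+cC'=0$ for all $\rho\ne1$, and
\[
\Psi'=-\frac{c'}{c^2}\,(B+c),\qquad
B+c=\frac{\sigma_1(\kappa,\rho)-\sigma_1(-\kappa,\rho)}{2\lambda}.
\]
The last quantity has the sign of $\kappa$, so $\sgn\kappa\cdot\Psi$ is strictly
increasing. As $\rho\to0$, we have $1+\Psi=a_2/c\to0$ by \eqref{coeffs}
and~\eqref{classical}. As $\rho\to+\infty$, we have
$\sgn\kappa\cdot\Psi\to+\infty$ by \eqref{Psi-as}, which was derived directly from
the definitions.
\end{proof}

\section{A length\,--\,area inequality}\label{S_area}
\begin{proof}[\textbf{Proof of Proposition~\ref{ineq}}]
Write $W=W_c=U+iV$. This is the Schwarz\,--\,Christoffel mapping of $\UH$ onto the
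domain $\{V>\pi c\}\cup\{U<0,\ V>0\}$. Extend $U$ and $V$ to the lower half-plane
by $U(\bar w)=U(w)$ and $V(\bar w)=V(w)$. They are continuous except at~$0$ and
vanish at~$\infty$. On the real axis,
\begin{equation}\label{axis}
V=0\text{ on }(0,+\infty),\qquad U\ge0\text{ on }(-\infty,0),\qquad
V\le\pi c\text{ on }\R\setminus\{0\}.
\end{equation}
We use $(U,V)$ as coordinates in each half-plane, and we measure area by
$d\Area=dU\,dV=|\psi_c|\,dx\,dy$.

Let $F\in\clF_{|\kappa|}$ extend $f$. Put $T:=F\circ F_*^{-1}$,
$\widetilde U:=U\circ T$ and $\widetilde V:=V\circ T$. Near $0$, continue $W$
analytically by~\eqref{W-exp}. Then $dW$ is single-valued, $\Re W=U$, and
$\delta:=W\circ T-W=\delta_0+\delta_1w+\ldots$ is holomorphic at~$0$.
By~\eqref{Wf},
\begin{equation}\label{res}
\Res_{w=0}\delta\,W'=\delta_1+c\delta_0=J_c(f)-J_c(f_*).
\end{equation}

\smallskip\noindent\emph{Step 1: a pointwise estimate.}
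Let $\Theta$ be the Jacobian of $T$ with respect to~$\Area$. Let $N$ be the length
of the partial derivative of $(\widetilde U,\widetilde V)$ with respect to $V$ if
$\kappa>0$, and with respect to $U$ if $\kappa<0$. We claim that $N^2\le\Theta$
a.e.

In $F_*(\D)$ this holds with equality, since $T$ is conformal there. Outside
$F_*(\overline\D)$, the mapping $F_*^{-1}$ is locally a conformal or anticonformal
function of $\zeta:=KU+iV$, where $K=(1+\kappa)/(1-\kappa)$. As a function
of~$\zeta$, the pair $(\widetilde U,\widetilde V)$ therefore has dilatation at
most $\max\{K,1/K\}$, and its Jacobian has modulus $\Theta/K$. If $K>1$, this gives
$N^2\le K\cdot\Theta/K$. If $K<1$, it gives $N^2\le K^2\cdot K^{-1}\cdot\Theta/K$.
The claim follows, and hence
\begin{equation}\label{pointwise}
(N-1)^2\le\Theta+1-2N.
\end{equation}

\smallskip\noindent\emph{Step 2: areas.}
For large $R$, the set $Q:=\{|U|<R,\ V<R\}$ is the exterior of a Jordan curve
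$\gamma$ around~$0$, whose Euclidean length is $O(1/R)$. Orient $\gamma$
counterclockwise and put
\[
P_1:=\oint_\gamma\Im\delta\,dU,\qquad P_2:=\oint_\gamma\Re\delta\,\Im dW.
\]
By \eqref{res}, $P_1+P_2=\Im\oint_\gamma\delta\,dW=2\pi\Re(J_c(f)-J_c(f_*))$.

We have $\Area(Q)=-\oint_\gamma U\Im dW$, both sides being equal to
$4R^2-2\pi cR$. By Stokes' formula, the same identity holds for the exterior of
$T(\gamma)$. Thus, integrating once by parts,
\begin{equation}\label{areas}
\iint_Q\Theta\,d\Area=-\oint_\gamma(U+\Re\delta)\Im(dW+d\delta)
=\Area(Q)+P_1-P_2+o(1)
\end{equation}
as $R\to+\infty$.

\smallskip\noindent\emph{Step 3: lengths for $\kappa>0$.}
For $0<|u|<R$, the set $\{U=u\}\cap Q$ is an arc of $\psi_c$-length $2(R-v_u)$,
where $v_u:=0$ if $u<0$ and $v_u:=\pi c$ if $u>0$. Its endpoints $w^+$ and $w^-$
lie in the upper and lower half-plane, respectively. On the set
$\{|U|\le R,\ V\ge R\}$, the point $w$ is close to $0$ and $\arg w$ stays away from
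$0$ and~$\pi$. So $T(w)$ lies in the same open half-plane as~$w$ there. In
particular, $\widetilde V(w^\pm)=R\pm\Im\delta(w^\pm)$.

We claim that $\widetilde V\le v_u$ somewhere on the arc. If $u>0$, this follows
from~\eqref{axis}, since the image of the arc under $T$ crosses the real axis. If
$u<0$, consider the curve $T^{-1}((0,+\infty))$, on which $\widetilde V=0$. Along
it, $U$ tends to $-\infty$ at $0$ and to $0$ at~$\infty$, so the curve meets
$\{U=u\}$. The intersection point lies in $Q$, because $\widetilde V>0$ on
$\{|U|\le R,\ V\ge R\}$.

The variation of $\widetilde V$ on the arc is therefore at least
$2(R-v_u)+\Im\delta(w^+)-\Im\delta(w^-)$. Since $T$ is quasiconformal,
$\widetilde V$ is absolutely continuous on almost every such arc. Integrating
over~$u$, we get
\begin{equation}\label{len+}
\iint_QN\,d\Area\ge\Area(Q)+P_1.
\end{equation}

\smallskip\noindent\emph{Step 4: lengths for $\kappa<0$.}
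For $\pi c<v<R$, the set $\{V=v\}\cap Q$ consists of two arcs, each going from
$U=-R$ to $U=R$. For $0<v<\pi c$, it is a single arc with both endpoints on
$U=-R$.

In the second case $\widetilde U\ge0$ somewhere on the arc. Indeed,
$\widetilde U\ge0$ on the curve $T^{-1}((-\infty,0))$. Near $0$ this curve lies in
$\{U>0\}\subset\{V\ge\pi c\}$, and near $\infty$ we have $V\to0$. So the curve
meets $\{V=v\}$, which is contained in $\{U\le0\}$. The intersection point lies
in~$Q$, because $\widetilde U=U+\Re\delta<0$ wherever $U\le-R$.

In both cases, the variation of $\widetilde U$ on $\{V=v\}\cap Q$ is at least the
sum of its values at the endpoints with $U=R$, minus the sum of its values at the
endpoints with $U=-R$. Integrating over~$v$, we get
\begin{equation}\label{len-}
\iint_QN\,d\Area\ge-\oint_\gamma\widetilde U\,\Im dW=\Area(Q)-P_2.
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
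Integrate \eqref{pointwise} over $Q$, use \eqref{areas} together with \eqref{len+}
or~\eqref{len-}, and let $R\to+\infty$. This gives
\[
\iint_\C(N-1)^2\,d\Area\le-2\pi\sgn\kappa\cdot\Re\big(J_c(f)-J_c(f_*)\big),
\]
which proves the inequality. If the right-hand side vanishes, then
$N=|1+\delta'/W'|=1$ near~$0$. The function $\delta'/W'$ is holomorphic and
vanishes at~$0$, so $\delta\equiv\delta_0=a_2(f)-a_2(f_*)$. If also $\delta_0=0$,
then $W\circ f=W\circ f_*$ at $iy$ for small $y>0$. Since $W$ is injective
in~$\UH$, we conclude that $f=f_*$.
\end{proof}

\section{Higher coefficients}\label{S_higher}
For $n\ge4$ the bound $2k/(n-1)$ fails already in Becker's class, and by a power
of~$k$. The example below is modelled on the extremal control found for $n=3$
in~\cite{GH}: a finite Blaschke product is replaced by the identity after a finite
time.

\begin{theorem}\label{higher}
For every $n\ge4$ and every $k\in(0,1)$ there exists $f\in\clS_k^B$ with
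$a_n>2k/(n-1)$. If $k\le1/2$, then $f$ can be chosen so that
\[
a_n\ge\frac{2k}{n-1}+\frac2{n-1}\,k^{3+4/(n-3)}.
\]
\end{theorem}
\begin{proof}
Let $r=e^{-\tau}\in(0,1)$ and $b:=kr$. Apply Theorem~\ref{Becker} with
$p=(1-k\phi)/(1+k\phi)$, where
\[
\phi(z,t):=z^{n-2}\,\frac{z+b}{1+bz}\quad\text{for }t\le\tau,\qquad
\phi(z,t):=z\quad\text{for }t>\tau.
\]
Since $n\ge4$, for $t\le\tau$ we have
$p=1-2kbz^{n-2}-2k(1-b^2)z^{n-1}+O(z^n)$. Therefore
\[
\frac{w(z,\tau)}r=z+\frac{2kb(1-r^{n-2})}{n-2}\,z^{n-1}
+\frac{2k(1-b^2)(1-r^{n-1})}{n-1}\,z^n+O(z^{n+1}).
\]
For $t\ge\tau$, the quantity $e^tg(w(z,t))$ with $g(w):=w/(1-kw)^2$ does not
depend on~$t$. Hence $f=g(w(\cdot,\tau))/r$, and
\[
a_n=\frac{2k}{n-1}(1-k^2r^2)(1-r^{n-1})+\frac{8k^3r^2}{n-2}(1-r^{n-2})
+nk^{n-1}r^{n-1}.
\]
As $r\to0$, this equals
$\frac{2k}{n-1}+\big(\frac8{n-2}-\frac2{n-1}\big)k^3r^2+O(r^3)$, which proves the
first assertion. If $k\le1/2$, choose $r$ so that $r^{n-3}=k^2$. Then
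$r^{n-1}=k^2r^2$ and $1-r^{n-2}\ge3/4$, so
\[
a_n\ge\frac{2k}{n-1}+\Big(\frac6{n-2}-\frac4{n-1}\Big)k^3r^2
\ge\frac{2k}{n-1}+\frac2{n-1}\,k^{3+4/(n-3)}.\qedhere
\]
\end{proof}

Together with \eqref{classical} and Theorem~\ref{GH}, this shows that for each
$k\in(0,1)$ the inequality $|a_n|\le2k/(n-1)$ holds throughout $\clS_k$ if and
only if $n=2$. We have not proved an upper bound that matches
Theorem~\ref{higher}.

\begin{problem}
Let $n\ge4$. Is $\max_{\clS_k}|a_n|-2k/(n-1)=O\big(k^{3+4/(n-3)}\big)$ as $k\to0$?
\end{problem}

\end{document}
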